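\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\eps{\varepsilon}
\newcommand\op{o_{\mathrm p}}
\newcommand\Op{O_{\mathrm p}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\ind[1]{\mathbf 1\{#1\}}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cJ{\mathcal J}
\newcommand\cV{\mathcal V}

\title[The barely supercritical giant]{The barely supercritical giant of the configuration model: sharp threshold and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

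\begin{abstract}
Consider a random graph with given degrees, where the degree $D_n$ of a random vertex has bounded second moment. Let the associated branching process have mean $1+\eps_n$, where $0<\eps_n\to0$, and survival probability $\rho_n$. Van der Hofstad, Janson and Luczak proved that the largest component has $(1+\op(1))n\rho_n\E D_n$ vertices if $\eps_n\gg n^{-1/3}(\E D_n^3)^{2/3}$, and asked for central limit theorems.

We show that their law of large numbers holds if and only if $n\eps_n\rho_n^2\to\infty$, and we study the fluctuations in this whole range. The complexity of the giant is always asymptotically normal. Its standardized size is asymptotically normal exactly when a Lindeberg condition holds. This covers bounded third moments and power laws, but not all degree sequences: we give an example with a Poisson limit. We also bound the second largest component. The central limit theorems and this bound extend results of Riordan for bounded degrees.
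\end{abstract}

\maketitle

\section{Introduction}

Choose a graph uniformly among those on $n$ vertices with prescribed degrees, and let $D_n$ be the degree of a uniformly chosen vertex. Molloy and Reed \cite{MR} showed, under regularity conditions, that a component of linear size appears when $\eps_n:=\E D_n(D_n-2)/\E D_n$ passes through zero. This paper concerns the first stage in the growth of that component, when $\eps_n$ is positive but tends to $0$.

Janson and Luczak \cite{JL} found the size of the largest component $\cC_1$ in this regime when slightly more than four moments of $D_n$ are bounded, and Hatami and Molloy \cite{HM} located the critical window under a restriction on the maximum degree. Van der Hofstad, Janson and Luczak \cite{HJL} assumed only a bounded second moment. Their main theorem states that if
\begin{equation}\label{old}
\eps_n\gg n^{-1/3}(\E D_n^3)^{2/3},
\end{equation}
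then $\cC_1$ has $(1+\op(1))n\rho_n\E D_n$ vertices and all other components have $\op(n\rho_n)$. Here $\rho_n$ is the survival probability of the approximating branching process. They suggested that the size of $\cC_1$ should satisfy a central limit theorem, and raised the same question for its complexity, the number of independent cycles \cite[Section 2.6]{HJL}.

For $G(n,p)$, such central limit theorems are due to Pittel and Wormald \cite{PW}. Riordan \cite{Rio} proved them for the barely supercritical configuration model with bounded degrees, and noted that his proof would allow a slowly growing maximum degree. To our knowledge this is the strongest earlier result on fluctuations in this regime. The work of Ball and Neal \cite{BN}, Barbour and R\"ollin \cite{BaR} and Janson \cite{Jnormal} allows unbounded degrees, but concerns the strictly supercritical case.

We strengthen the theorem of \cite{HJL} in three ways, with no additional assumption on the degrees. First, we replace \eqref{old} by the weaker condition $n\eps_n\rho_n^2\to\infty$, which is necessary as well as sufficient. Second, we bound the second largest component, extending Riordan's bound $\eps_n^{-2}\log(n\eps_n^3)$ to unbounded degrees (both in Theorem~\ref{T1}). Third, we approximate the size and complexity of $\cC_1$ by sums of independent variables, with errors smaller than the fluctuations (Theorem~\ref{T2}). This answers both questions of \cite{HJL}. The complexity is always asymptotically normal. For the size, Theorem~\ref{T3} gives a necessary and sufficient condition, and Theorem~\ref{TP} shows that normality can fail even under \eqref{old}.

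Our exploration is a version of the continuous-time process of \cite{JL,HJL}. The idea of reading off the fluctuations from the time when a walk returns to zero was used in \cite{BoR,Rio}, and, with exponential clocks in models with independent edges, in \cite{CLL,Cla}. As in \cite{Rio}, we treat the small components by regarding what remains after the giant as a subcritical model. The additional work is caused by the vertices of degree much larger than $1/\rho_n$. They can make the early fluctuations of the walk far larger than those at its return to zero. We handle this by a one-sided estimate in which each such vertex is replaced by a linear drift and a martingale with small jumps (Lemma~\ref{Learly}).

\section{Model, assumptions and main results}

\subsection{The configuration model}
For each $n$, or each $n$ in a subsequence, let $d_1\ge\dots\ge d_n\ge0$ be integers with even sum $\ell$. Attach $d_i$ half-edges to vertex $i$ and match all half-edges uniformly at random. This gives the multigraph $G_n^*$. Conditioned on being simple, it is the uniform simple graph $G_n$ with these degrees.

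For a component $\cC$, let $v(\cC)$ and $e(\cC)$ be its numbers of vertices and edges, and let $k(\cC):=e(\cC)-v(\cC)+1$ be its \emph{complexity}. A component with the most vertices is denoted by $\cC_1$.

\subsection{Basic assumptions and notation}
We usually omit the index $n$. Put $\Delta:=d_1$, and let $n_j$ be the number of vertices of degree $j$. Isolated vertices play no role, so sums over $i$ are restricted to $d_i\ge1$. Thus $\ell\eps=\sum_id_i(d_i-2)$.

Limits are as $n\to\infty$, and w.h.p.\ means with probability tending to $1$. We write $X=\Op(b)$ if $X/b$ is tight, and $X=\op(b)$ if $X/b\to0$ in probability. The letters $c,C$ denote positive constants independent of $n$, and $a\asymp b$ means $cb\le a\le Cb$ for large $n$.

The following assumptions are in force throughout. They are those of \cite{HJL}, together with $\eps>0$.
\begin{itemize}
\item[(A1)] $D_n\dto D$, where $\mu:=\E D\in(0,\infty)$.
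\item[(A2)] $\E D_n^2=O(1)$.
\item[(A3)] $\P(D\notin\{0,2\})>0$.
\item[(A4)] $\eps>0$ and $\eps\to0$.
\end{itemize}
They imply $\ell\sim\mu n$, $\Delta=O(\sqrt n)$, and $\liminf\P(G_n^*\text{ is simple})>0$ \cite{Jsimple}.

\subsection{The branching process and the approximating sums}
Consider the Galton--Watson process in which an individual has $j-1$ children with probability $jn_j/\ell$. Its mean is $1+\eps$. Its survival probability $\rho$ is the positive solution of $\ell(1-\rho)=\sum_id_i(1-\rho)^{d_i-1}$. Put
\[
\alpha:=-\log(1-\rho),\qquad x_i:=\alpha d_i,\qquad q_i:=e^{-x_i},\qquad p_i:=1-q_i,
\]
and
\begin{align*}
\bar v&:=\sum_ip_i,&\bar k&:=\tfrac12\ell(1-e^{-2\alpha})-\bar v,\\
\beta&:=\sum_id_i(2-d_i)e^{-\alpha(d_i-2)},&\Lambda&:=\sum_ix_i\wedge x_i^3.
\end{align*}
The branching process predicts size $\bar v$ and complexity $\bar k$ for $\cC_1$. Conditioned on extinction, it has mean $1-\beta/\ell$. We shall see that $\bar v\sim\ell\rho$ and $\bar k\asymp\Lambda$.

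Let $\tau_i$ be independent exponential variables with rates $d_i$, and let $\Pi$ be an independent Poisson process of rate $1$. Define
\[
W:=\sum_i(d_i-2)\bigl(\ind{\tau_i\le\alpha}-p_i\bigr),\qquad
W':=\sum_i(d_i-2)\bigl(\E(\tau_i\wedge\alpha)-\tau_i\wedge\alpha\bigr).
\]
We shall need the quantities
\begin{align*}
\sigma^2&:=\Var W=\sum_i(d_i-2)^2p_iq_i,\\
\omega^2&:=\bar k+\Var W'=\bar k+\sum_i(1-2/d_i)^2(1-2x_iq_i-q_i^2),\\
r_n&:=\frac{\Cov(W,W')}{\sigma\omega}=\frac1{\sigma\omega}\sum_i\frac{(d_i-2)^2}{d_i}q_i(x_i-p_i).
\end{align*}

\subsection{Main results}
Every result in this subsection is valid for both $G_n$ and $G_n^*$. The basic condition is
\begin{equation}\label{S}
n\eps\rho^2\to\infty.
\end{equation}
By Lemma~\ref{Ldet}, it follows from \eqref{old} and is equivalent to $\Lambda\to\infty$.

\begin{theorem}\label{T1}
\textup{(i)} If \eqref{S} holds, then
\[
v(\cC_1)=\bar v+\Op\bigl(n\rho/\sqrt\Lambda\bigr)=\ell\rho(1+\op(1))
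\]
and $e(\cC_1)=\ell\rho(1+\op(1))$. Moreover, there is a constant $K$ such that w.h.p.\ every other component has at most $Kn\rho(\log\Lambda)/\Lambda$ vertices and edges.

\textup{(ii)} If \eqref{S} fails, then there is $\eta>0$ such that
\[
\limsup\P\bigl(v(\cC_1)>(1+\eta)\ell\rho\bigr)>0.
\]
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{S}. The graph can be coupled with $(\tau_i)$ and $\Pi$ so that
\begin{align}
v(\cC_1)&=\bar v+\frac\ell\beta\bigl(W+\op(\sigma)\bigr),\label{linv}\\
k(\cC_1)&=\Pi(\bar k)+W'+\op(\sqrt\Lambda).\label{link}
\end{align}
More generally, if $a=a_n$ and $0<b=b_n=O(\sigma)$ are numbers with $W-a=\Op(b)$, then there are numbers $v^*=v_n^*$ such that
\begin{equation}\label{linab}
v(\cC_1)=v^*+\frac\ell\beta\bigl(W-a+\op(b)\bigr).
\end{equation}
\end{theorem}

By \eqref{linab}, a non-degenerate limit law for $W$, under any centring and scaling, is also a limit law for $v(\cC_1)$. For the natural normalization we have the following criterion.

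\begin{theorem}\label{T3}
Assume \eqref{S}, and let
\[
\hat v:=\frac{v(\cC_1)-\bar v}{\ell\sigma/\beta},\qquad \hat k:=\frac{k(\cC_1)-\bar k}{\omega}.
\]
\begin{enumerate}
\item[\textup{(i)}] We have $\hat k\dto N(0,1)$ and $\omega^2\asymp\bar k\asymp\Lambda$.
\item[\textup{(ii)}] We have $\hat v\dto N(0,1)$ if and only if
\begin{equation}\label{L}
\sum_{i:\,d_i>\delta\sigma}d_i^2p_iq_i=o(\sigma^2)\qquad\text{for every }\delta>0.
\end{equation}
If \eqref{L} holds and $r_n\to r$, then $(\hat v,\hat k)$ converges to a bivariate normal law with correlation $r$.
\item[\textup{(iii)}] Condition \eqref{L} holds if $\alpha\sigma\gg\log\Lambda$. In particular, it holds if $\E D_n^3=O(1)$, or $\rho\Delta=O(1)$, or $n\rho^3\gg\log^2n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{TP}
There are degree sequences satisfying \textup{(A1)--(A4)} and \eqref{old}, with $D_n^2$ uniformly integrable, for which $\hat v\dto1-P$, where $P$ is Poisson with mean $1$. For these sequences, no centring and scaling makes $v(\cC_1)$ asymptotically normal.
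\end{theorem}

The constants become explicit in two important cases. For bounded degrees, part (i) below is the limit law in \cite[Theorem 1.1]{Rio}.

\begin{theorem}\label{T4}
In each of the following cases \eqref{S} and \eqref{L} hold, so $\hat v$ and $\hat k$ are asymptotically standard normal.

\textup{(i)} Let $D_n^3$ be uniformly integrable and $n\eps^3\to\infty$. With $\kappa:=\E[D(D-1)(D-2)]/\mu$,
\[
\frac{\ell^2\sigma^2}{\beta^2}\sim\frac{2\mu n}{\eps},\qquad
\omega^2\sim5\bar k\sim\frac{10\mu}{3\kappa^2}n\eps^3,\qquad r_n\to\sqrt{3/5}.
\]

\textup{(ii)} Let $2<\gamma<3$ and $\eps\gg n^{-(\gamma-2)/\gamma}$. Suppose that $\P(D_n>y)\le Cy^{-\gamma}$ for all $y>0$, and that $\P(D_n>y_n)\sim c_0y_n^{-\gamma}$ whenever $1\ll y_n\ll n^{1/\gamma}$, where $c_0>0$. Then
\[
\frac{\ell^2\sigma^2}{\beta^2}\sim\frac{(\gamma-1)(2^{\gamma-2}-1)}{(\gamma-2)^2}\,\frac{\mu n}\eps,\qquad
\omega^2\sim\frac{2^{\gamma+1}-3\gamma-2}{\gamma-2}\,\bar k.
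\]
\end{theorem}

\begin{example}
Condition \eqref{S} is strictly weaker than \eqref{old}. As in \cite[Example 6.3]{HJL}, let one vertex have degree $\Delta$ with $n^{1/3}\ll\Delta\ll n^{1/2}$. Let the others have bounded degrees, with $\sum_{i\ge2}d_i(d_i-2)=O(n^{2/3})$. Then $n\eps\asymp\Delta^2$ and $n\E D_n^3\sim\Delta^3$, so \eqref{old} fails. The equation for $\rho$ reads
\[
\Delta(1-e^{-(\Delta-2)\alpha})+O(n^{2/3}\alpha)=\Theta(n\alpha^2),
\]
and gives $\alpha\asymp\sqrt{\Delta/n}$. Hence $\alpha^2\sigma^2\asymp\Lambda\asymp\sqrt{\Delta^3/n}\to\infty$. So $v(\cC_1)$ is concentrated, of order $\sqrt{n\Delta}$, and asymptotically normal.
\end{example}

\subsection{Discussion}
The failure of normality has a simple cause. Vertex $i$ misses the giant with probability about $q_i$, and if $d_i$ is large it then takes about $\ell d_i/\beta$ vertices with it. In Theorem~\ref{TP}, a Poisson number of high-degree vertices miss the giant, and this outweighs all other fluctuations.

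We centre at $\bar v$ because the difference $\bar v-\ell\rho=O(n\rho^2)$ can exceed the standard deviation. For the components other than $\cC_1$ we prove only an upper bound. For bounded degrees it has the correct order \cite{Rio}; we do not determine when this is so in general.

\section{Estimates for the branching process}

Define
\[
h(t):=\sum_id_i\bigl(1-e^{-(d_i-2)t}\bigr).
\]
Each summand is concave. We have $h(0)=0$, $h'(0)=\ell\eps$ and $h'(\alpha)=-\beta$, and the equation for $\rho$ says that $h(\alpha)=0$. Integration gives
\begin{equation}\label{kint}
\bar k=\int_0^\alpha e^{-2t}h(t)\,dt.
\end{equation}

\begin{lemma}\label{Ldet}
We have $n_1\asymp n$, $\alpha\sim\rho\to0$, and the following.
\begin{enumerate}
\item[\textup{(i)}] $n\eps\alpha^2\asymp\sum_ix_i^2\wedge x_i^3$ and $\alpha^2\beta\asymp\alpha h(\alpha/2)\asymp\bar k\asymp\Lambda$. Moreover, $n\alpha^3=O(\Lambda)$ and $\beta=o(n)$.
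\item[\textup{(ii)}] $h(t)\le\beta(\alpha-t)$ for all $t$, and $h(t)\ge c\beta(\alpha-t)$ on $[\alpha/2,\alpha]$. On $[\alpha/2,2\alpha]$, $|h''|\le C\beta/\alpha$.
\item[\textup{(iii)}] $cn\alpha\le\sigma^2\le C\Lambda/\alpha^2$. If $\alpha\Delta=O(1)$, then $\sigma^2\asymp\Lambda/\alpha^2$.
\item[\textup{(iv)}] Condition \eqref{S} follows from \eqref{old} and is equivalent to $\Lambda\to\infty$. It implies $n\alpha\to\infty$ and $\Delta=o(\sqrt n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ell\eps=o(n)$, we have $n_1\ge3\sum_{j\ge3}n_j-o(n)$, so (A3) gives $n_1\asymp n$. That $\rho\to0$ under (A1)--(A4) is part of \cite[Lemma 4.1]{HJL}.

(i): Put $y_i:=\alpha(d_i-2)$. Adding suitable multiples of $h(\alpha)=0$, we obtain
\begin{equation}\label{ids}
\begin{gathered}
\alpha\ell\eps=\sum_id_i(y_i-1+e^{-y_i}),\qquad
\alpha\beta=\sum_id_i\bigl(1-(1+y_i)e^{-y_i}\bigr),\\
2h(\alpha/2)=\sum_id_i(1-e^{-y_i/2})^2.
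\end{gathered}
\end{equation}
On $y\ge-1$, the three functions of $y$ here are of orders $|y|\wedge y^2$, $1\wedge y^2$ and $1\wedge y^2$. We have $|y_i|\asymp x_i$ unless $d_i=2$. Since $n_1\asymp n$, adding terms for the vertices of degree $2$ does not change the order of a sum. This gives the estimates for $\eps$, $\beta$ and $h(\alpha/2)$. That for $\bar k$ follows from \eqref{kint} and concavity. Finally, $\Lambda\ge n_1\alpha^3$ and $\Lambda\le\sum_ix_i^2\wedge x_i^3=o(n\alpha^2)$.

(ii): The bounds on $h$ follow from concavity and (i). For $\alpha/2\le t\le2\alpha$, we have $|h''(t)|\le C\alpha^{-3}\sum_ix_i^3e^{-x_i/2}\le C\Lambda/\alpha^3$.

(iii): Use $p_i\asymp1\wedge x_i$ and $n_1\asymp n$.

(iv): We have $\Lambda\le\sum_ix_i^2\wedge x_i^3\le\Lambda+\Lambda^2$, so (i) gives the equivalence. Also $n\eps\alpha^2\le C\alpha^3n\E D_n^3$. Thus $\alpha\ge c\eps/\E D_n^3$, and \eqref{old} implies \eqref{S}. Next, $\Lambda\le\ell\alpha$. Finally, (i) gives
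\begin{equation}\label{Dsmall}
\Delta^2(1\wedge\alpha\Delta)=O(n\eps)=o(n).
\end{equation}
If $\alpha\Delta\ge1$, this shows $\Delta^2=o(n)$. Otherwise $\Delta^2\le\alpha^{-2}$, which is $o(n)$ by \eqref{S}.
\end{proof}

\section{Further preliminaries}

\subsection{A maximal inequality}
Write $I_i(t):=\ind{\tau_i\le t}$. The next lemma is a standard symmetrization estimate.

\begin{lemma}\label{Lmax}
Let $0\le s\le u$, let $\psi_i$ be continuous functions, and put $X(t):=\sum_i\psi_i(\tau_i)\ind{s<\tau_i\le t}$. Then
\[
\E\sup_{s\le t\le u}|X(t)-\E X(t)|^2\le16\sum_i\E\bigl[\psi_i(\tau_i)^2;\,s<\tau_i\le u\bigr].
\]
\end{lemma}

\begin{proof}
Let $X^\pm$ be obtained by multiplying the summands of $X$ by independent uniform signs. Comparison with an independent copy of $X$ bounds the left side by $4\E\sup_t|X^\pm(t)|^2$. Given the $\tau_i$, the process $X^\pm$ is a martingale. Apply Doob's inequality.
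\end{proof}

In particular, for numbers $\phi_i$ with $|\phi_i|\le d_ie^{x_i/8}$,
\begin{equation}\label{late}
\sup_{\alpha/2\le t\le2\alpha}\Bigl|\sum_i\phi_i\bigl(I_i(t)-\E I_i(t)\bigr)\Bigr|=\Op(\sqrt\Lambda/\alpha).
\end{equation}
Indeed, both the variance at $t=\alpha/2$ and the bound in the lemma are at most $C\sum_i\phi_i^2(1\wedge x_i)e^{-x_i/2}\le C\Lambda/\alpha^2$.

Let $U(t):=\sum_iI_i(t)$ and $\bar U(t):=\E U(t)$. The lemma and (A2) give
\begin{equation}\label{U}
\sup_{t\le u}|U(t)-\bar U(t)|=\Op(\sqrt{nu}),\qquad \ell(1-Ct)\le\bar U'(t)\le\ell.
\end{equation}
Thus $\bar v=\bar U(\alpha)=\ell\rho+O(n\rho^2)$.

\subsection{Simple graphs}
Call an edge \emph{bad} if it is a loop or is parallel to another edge. A \emph{switching} takes a bad edge $uv$ and a uniformly chosen, randomly oriented other edge $yz$, and replaces them by $uy$ and $vz$. Start from $G_n^*$ and switch until the graph is simple. Janson \cite[Theorems 2.1 and 3.2, Remark 3.3]{Jswitch} proved the following, assuming $\ell\asymp n$, $\sum_id_i^2=O(n)$ and $\Delta=o(\sqrt n)$. There are $\Op(1)$ switchings, w.h.p.\ each involves two vertex-disjoint edges, and the final graph is at total variation distance $o(1)$ from $G_n$.

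\begin{lemma}\label{Lsimple}
Suppose that $\Delta=o(\sqrt n)$. There are a coupling of $G_n$ and $G_n^*$ and a variable $\Xi=\Op(1)$ such that the following holds w.h.p. The vertex set of each component of $G_n$ is a union of vertex sets of components of $G_n^*$. All but one of these components together have at most $\Xi$ edges.
\end{lemma}

\begin{proof}
Deleting a bad edge does not disconnect its component. Hence a switching of two vertex-disjoint edges merges their components, if these are distinct, and changes the vertex set of no other component.

Let $\pi_K$ be the expected proportion of edges of $G_n^*$ in components with more than $K$ edges. Any fixed number of steps in the exploration from a random half-edge converges in distribution to the corresponding steps of a Galton--Watson process, with $j-1$ children with probability $j\P(D=j)/\mu$. Its mean is at most $1$ by Fatou's lemma, and $\P(D=1)>0$, so it dies out. Hence $\lim_{K\to\infty}\limsup_n\pi_K=0$.

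A merger adds at most $2K$ to the number of edges in components with more than $K$ edges. So, for fixed $j$ and $K$, the probability that one of the first $j$ random edges lies in such a component is at most $j\pi_K+o(1)$. Choose first $j$ and then $K$ large. With probability close to $1$ there are then at most $j$ mergers, each absorbing a component with at most $K$ edges.
\end{proof}

The number of edges in a component is half its degree sum, so it is additive in Lemma~\ref{Lsimple}. Once Theorems~\ref{T1}(i) and~\ref{T2} are proved for $G_n^*$, the lemma shows that passing to $G_n$ changes $v(\cC_1)$ and $k(\cC_1)$ by $\Op(1)$. It increases the maximal size of another component by $\Op(1)$. All error scales in these theorems tend to infinity (for $b$, see Lemma~\ref{Lb}). So it suffices to prove them for $G_n^*$.

\section{The supercritical case}\label{Ssuper}

\subsection{The exploration}\label{SSexp}
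This subsection does not use \eqref{S}. Initially all vertices are \emph{sleeping}. The unpaired half-edges at awake vertices are \emph{active}, and $A(t)$ is their number at time $t$. At time $0$ we wake vertex $1$, the first \emph{root}. While $A\ge1$, one active half-edge is designated as \emph{waiting}, and it is paired in one of two ways.
\begin{itemize}
\item If $i$ is sleeping at time $\tau_i$, the waiting half-edge is paired with a uniform half-edge at $i$, and $i$ wakes. This changes $A$ by $d_i-2$.
\item At a jump of $N(t):=\Pi\bigl(\int_0^t(A(u)-1)_+\,du\bigr)$, the waiting half-edge is paired with another active half-edge, chosen uniformly. This changes $A$ by $-2$ and closes a cycle.
\end{itemize}
When $A$ reaches $0$, a component is \emph{completed}. We then immediately wake a new root, namely a sleeping vertex of smallest positive degree, if there is one.

Every unpaired half-edge other than the waiting one becomes its partner at rate $1$. Hence the procedure constructs $G_n^*$. Let $t_j$ be the time when root $j$ is chosen, and define
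\begin{align*}
Y(t)&:=\sum_i(d_i-2)\bigl(I_i(t)-\E I_i(t)\bigr),\\
R(t)&:=\sum_{\text{roots }j:\ t_j\le t}\bigl(d_je^{2t_j}-(d_j-2)e^{2\tau_j}I_j(t)\bigr).
\end{align*}
Note that $Y(\alpha)=W$. For $t\le1$, a root of degree $1$ contributes between $1$ and $2e^2$ to $R(t)$. The contribution $R_1(t)$ of the first root is $\Delta$ for $t<\tau_1$, and $2e^{2\tau_1}-\Delta(e^{2\tau_1}-1)$ afterwards. Since $\Delta\tau_1$ is a standard exponential variable,
\begin{equation}\label{R1}
\sup_{t\le1}\bigl|R_1(t)-\Delta\ind{\tau_1>t}\bigr|=\Op(1).
\end{equation}

\begin{lemma}\label{Lid}
We have
\begin{equation}\label{id}
e^{2t}A(t)=h(t)+Y(t)+R(t)+\cE(t),
\end{equation}
where, for $t\le1$, both $\E\sup_{s\le t}\cE(s)^2$ and $\E N(t)$ are at most $C(\Delta t+nt^2)$. At a completion time, \eqref{id} also holds with left side $0$ if the new root is omitted from $R$.
\end{lemma}

\begin{proof}
The process $M(t):=N(t)-\int_0^t(A-1)_+\,du$ is a martingale with predictable quadratic variation $\int_0^t(A-1)_+\,du$. The product rule gives
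\[
e^{2t}A(t)=\sum_i(d_i-2)e^{2\tau_i}I_i(t)+R(t)-2\int_0^te^{2u}\,dM+2\int_0^te^{2u}\ind{A\ge1}\,du.
\]
The first sum has mean $h(t)$. So \eqref{id} holds with $\cE$ equal to the last two terms plus the centred version of $\sum_i(d_i-2)(e^{2\tau_i}-1)I_i(t)$. By Lemma~\ref{Lmax}, the supremum of this centred sum up to time $t$ has second moment at most $Ct^2\sum_id_i^2\le Cnt^2$.

All active half-edges lie in the current component. Hence $A(u)\le\Delta+\sum_id_iI_i(u)$, and $\E A(u)\le\Delta+Cnu$. This bounds $\E N(t)$ and, by Doob's inequality, the stochastic integral. The last integral is $O(t)$.
\end{proof}

In particular,
\begin{equation}\label{Esmall}
\sup_{t\le2\alpha}|\cE(t)|=\op(\sqrt{n\alpha}),\qquad N(2\alpha)=\op(n\alpha).
\end{equation}

\subsection{The beginning of the giant}
For the rest of this section assume \eqref{S}. We use Lemma~\ref{Ldet} freely, most often in the form $\beta\asymp\Lambda/\alpha^2$.

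\begin{lemma}\label{Learly}
There are $c>0$ and a non-negative variable $Q=\Op(1/\alpha)$ such that
\[
h(t)+Y(t)+R_1(t)+\cE(t)\ge c\beta t+\Delta/8-Q\qquad(0\le t\le\alpha/2).
\]
\end{lemma}

\begin{proof}
Call $i$ \emph{big} if $x_i>16$, and \emph{small} otherwise. The function $y\mapsto(1-e^{-yt})/y$ is decreasing. Hence a big vertex contributes at least $(d_i-2)I_i(t)$ to $h(t)+Y(t)$.

The process $M_i(t):=I_i(t)-d_i(\tau_i\wedge t)$ is a martingale with $\E M_i(t)^2\le d_it$. If $i$ is big, $t\le\alpha/2$ and $\alpha\le1/4$, then
\[
\frac3{2\alpha}\bigl(M_i(t)+d_it\bigr)=\frac3{2\alpha}\bigl(1+d_i(t-\tau_i)\bigr)I_i(t)\le\Bigl(\frac78d_i-2\Bigr)I_i(t).
\]
Consequently,
\begin{equation}\label{gF}
h(t)+Y(t)+\cE(t)\ge g(t)+F(t)+\frac18\sum_{\text{big}}d_iI_i(t),
\end{equation}
where
\begin{align*}
g(t)&:=\sum_{\text{small}}d_i\bigl(1-e^{-(d_i-2)t}\bigr)+\frac{3t}{2\alpha}\sum_{\text{big}}d_i,\\
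F(t)&:=\sum_{\text{small}}(d_i-2)\bigl(I_i(t)-\E I_i(t)\bigr)+\frac3{2\alpha}\sum_{\text{big}}M_i(t)+\cE(t).
\end{align*}
Subtracting $h(\alpha)/2=0$ and using \eqref{ids}, we get
\[
g(\alpha/2)\ge\frac12\sum_{\text{small}}d_i(1-e^{-y_i/2})^2+\frac14\sum_{\text{big}}d_i\ge\frac12h(\alpha/2).
\]
Since $g$ is concave and $g(0)=0$, there is $c>0$ with $g(t)\ge2c\beta t$ on $[0,\alpha/2]$.

By Lemma~\ref{Lmax}, Doob's inequality and Lemma~\ref{Lid}, for $t\le\alpha/2$,
\[
\E\sup_{s\le t}F(s)^2\le Ct\Bigl(\sum_{\text{small}}d_i^3+\alpha^{-2}\sum_{\text{big}}d_i+n\Bigr)\le\frac{Ct\Lambda}{\alpha^3}\le\frac{Ct\beta}\alpha.
\]
Suppose that $|F(t)|>c\beta t+K/\alpha$ for some $t\le\alpha/2$. Take the least $j\ge0$ with $t\le2^jK/(\alpha\beta)$. Then $|F(t)|\ge c'2^jK/\alpha$ for a constant $c'>0$. By Chebyshev's inequality, the probability of this for some $j$ is at most $\sum_jC/(2^jK)=O(1/K)$. Hence $g(t)+F(t)\ge c\beta t-\Op(1/\alpha)$, uniformly on $[0,\alpha/2]$.

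If vertex $1$ is big, then $R_1(t)+\Delta I_1(t)/8\ge\Delta/8-\Op(1)$ by \eqref{R1}. If it is small, then $\Delta/8\le2/\alpha$ and $R_1(t)\ge-\Op(1)$. In both cases the result follows from \eqref{gF}.
\end{proof}

The construction and the constants in our theorems will not depend on a choice of subsequence. We may therefore assume that one of two cases occurs, and we define a number $\xi$ accordingly.
\begin{itemize}
\item[] \emph{Case I}: $\alpha\Delta\to\infty$. Put $\xi:=1$.
\item[] \emph{Case II}: $\alpha\Delta=O(1)$. Put $\xi:=1/\alpha$.
\end{itemize}
Let $m$ be the number of roots chosen in $[0,\alpha/2]$, and let $T_0$ be the time when the last of them is chosen. Let $R^0$ be the part of $R$ that comes from these roots.

\begin{lemma}\label{Lstart}
W.h.p.\ the exploration is still running at time $\alpha/2$. Moreover,
\begin{gather*}
m=\Op(\xi),\qquad T_0=\Op(\xi/\beta),\qquad U(T_0)=\Op(\ell\xi/\beta),\qquad N(T_0)=\Op(1),\\
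\sup_{\alpha/2\le t\le2\alpha}|R^0(t)|=\Op(\xi),\qquad\int_0^{2\alpha}|R^0(t)|\,dt=\Op(1).
\end{gather*}
\end{lemma}

\begin{proof}
Suppose that a component is completed at a time $t\le\alpha/2$, when $j$ roots other than vertex $1$ have been used, all of degree $1$. Lemmas~\ref{Lid} and~\ref{Learly} give
\[
c\beta t+\Delta/8+j\le Q.
\]
Since $Q=\op(n)$, w.h.p.\ more than $Q+1$ vertices of degree $1$ have $\tau_i>\alpha$. On this event, induction shows that a root of degree $1$ is available at every completion up to time $\alpha/2$. Also $m\le Q+2$ and $T_0\le Q/(c\beta)$. In Case I, w.h.p.\ $Q<\Delta/8$, so $m=1$ and $T_0=0$.

This proves the bounds on $m$ and $T_0$. That on $U(T_0)$ follows because $U$ is increasing and $\E U(t)\le\ell t$. The bounds on $R^0$ follow from \eqref{R1}, since $\Delta\tau_1=\Op(1)$ and, in Case I, $\tau_1<\alpha/2$ w.h.p.

It remains to bound $N(T_0)$ in Case II. There, Lemma~\ref{Lmax} gives $\sup_{t\le\alpha}|Y(t)|=\Op(\sqrt\Lambda/\alpha)$. So \eqref{id} yields $\sup_{t\le\alpha/2}A(t)=\Op(\alpha\beta)$. Hence $\int_0^{T_0}A\,dt=\Op(1)$, and $N(T_0)=\Op(1)$.
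\end{proof}

\subsection{The end of the giant}
Let $a$ and $b$ be as in Theorem~\ref{T2}. The choice $a=0$, $b=\sigma$ is always allowed. In general $a=O(\sigma)$, since $W=\Op(\sigma)$.

\begin{lemma}\label{Lb}
We have
\begin{equation}\label{trunc}
\sum_ip_iq_i\Bigl(1\wedge\frac{(d_i-2)^2}{b^2}\Bigr)=O(1).
\end{equation}
Moreover, $b^2\ge cn\alpha\to\infty$ and $\xi=o(b)$.
\end{lemma}

\begin{proof}
Put $z_i:=(d_i-2)/b$. By tightness there is $\delta>0$ such that, for $0\le u\le\delta$,
\[
\frac12\le\bigl|\E e^{\mathrm iuW/b}\bigr|^2\le\exp\Bigl(-2\sum_ip_iq_i(1-\cos uz_i)\Bigr).
\]
Take logarithms and average over $u$. Since $1-\sin(\delta z)/(\delta z)\asymp1\wedge z^2$, this gives \eqref{trunc}.

The vertices of degree $1$ give $n\alpha(1\wedge b^{-2})=O(1)$, so $b^2\ge cn\alpha$. In Case II, if $\alpha b=O(1)$ along a subsequence, then the sum in \eqref{trunc} is at least $c\alpha^2\sigma^2\asymp\Lambda$, a contradiction. Thus $\xi=o(b)$ in both cases.
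\end{proof}

Let $T$ be the first completion time after $\alpha/2$, and let $\cC'$ be the component explored between $T_0$ and $T$.

\begin{lemma}\label{LT}
There are numbers $\alpha_*\sim\alpha$, equal to $\alpha$ if $a=0$, such that
\[
T=\alpha_*+\frac{W-a+\op(b)}\beta.
\]
In particular, $T-\alpha=\Op(\sigma/\beta)=\Op(\alpha/\sqrt\Lambda)$.
\end{lemma}

\begin{proof}
Put $Z:=h+Y+R^0+\cE$. On the event that the exploration is running at time $\alpha/2$, we have $Z(t)=e^{2t}A(t)>0$ for $t<T$, and $Z(T)=0$. By \eqref{Esmall} and Lemmas~\ref{Lstart} and~\ref{Lb},
\begin{equation}\label{Z}
Z(t)=h(t)+Y(t)+\op(b)\qquad\text{uniformly on }[\alpha/2,2\alpha].
\end{equation}
Let $w:=\alpha\Lambda^{-1/3}$ and $\cJ:=[\alpha-w,\alpha+w]$. On $[\alpha/2,\alpha-w]$ we have $h\ge c\beta w\asymp\Lambda^{2/3}/\alpha$. On the other hand, $\sup_{[\alpha/2,2\alpha]}|Y|=\Op(\sqrt\Lambda/\alpha)$ by \eqref{late}, and $b=O(\sqrt\Lambda/\alpha)$. So w.h.p.\ $T>\alpha-w$.

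To study $Y$ on $\cJ$, split the vertices into
\[
\cV_1:=\{x_i\le\Lambda^{1/6},\ d_i\le b\},\quad
\cV_2:=\{x_i\le\Lambda^{1/6},\ d_i>b\},\quad
\cV_3:=\{x_i>\Lambda^{1/6}\}.
\]
For $i\in\cV_1\cup\cV_2$ we have $wd_i\le1$ and $x_i\le C\Lambda^{1/6}p_i$. Hence, for $t\in\cJ$,
\begin{equation}\label{win}
\P(\tau_i\in\cJ)\le C\Lambda^{-1/6}p_iq_i,\qquad x_i^2e^{-d_it}\le C\Lambda^{1/3}p_iq_i.
\end{equation}
By \eqref{trunc}, $\sum_{\cV_1}(d_i-2)^2p_iq_i=O(b^2)$ and $\sum_{\cV_2}p_iq_i=O(1)$. Also,
\begin{equation}\label{V3}
\sum_{\cV_3}x_i^2e^{-x_i/2}\le\Lambda\sup_{x>\Lambda^{1/6}}xe^{-x/2}\to0.
\end{equation}
By Lemma~\ref{Lmax} and \eqref{win}, the part of $Y$ coming from $\cV_1$ varies by $\op(b)$ on $\cJ$. By \eqref{win} and \eqref{V3}, w.h.p.\ no $i\in\cV_2\cup\cV_3$ has $\tau_i\in\cJ$. Therefore \eqref{Z} becomes
\begin{equation}\label{Zf}
Z(t)=f(t)+W-a+\op(b)\qquad\text{uniformly on }\cJ,
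\end{equation}
with the deterministic function
\[
f(t):=h(t)+a+\sum_{\cV_2\cup\cV_3}(d_i-2)(e^{-d_it}-q_i).
\]
By \eqref{win} and \eqref{V3}, the last sum has derivative $O(\Lambda^{1/3}/\alpha^2)=o(\beta)$ on $\cJ$. With Lemma~\ref{Ldet}(ii), this gives $f'=-\beta(1+o(1))$ uniformly on $\cJ$.

Since $f(\alpha)=a=o(\beta w)$, the function $f$ has a unique zero $\alpha_*$ in $\cJ$, and $\alpha_*=\alpha$ if $a=0$. Moreover $f(\alpha+w)\sim-\beta w$, so w.h.p.\ $Z(\alpha+w)<0$ and $T\in\cJ$. Now put $t=T$ in \eqref{Zf}.
\end{proof}

The vertices awakened by time $T$ are the roots and those with $\tau_i\le T$. Hence
\[
|v(\cC')-U(T)|\le U(T_0)+m=\Op(\ell\xi/\beta)=\op(\ell b/\beta).
\]
By \eqref{U}, $U(T)-\bar U(T)=\Op(\sqrt{n\alpha})$, which is $\op(\ell b/\beta)$ because $\beta=o(\ell)$. Also $\bar U'\sim\ell$ on $[0,2\alpha]$. Lemma~\ref{LT} therefore gives
\begin{equation}\label{vC}
v(\cC')=\bar U(\alpha_*)+\frac\ell\beta\bigl(W-a+\op(b)\bigr).
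\end{equation}

\subsection{The other components}

\begin{lemma}\label{Lsecond}
There is a constant $K$ such that w.h.p.\ every component other than $\cC'$ has at most $Kn\rho(\log\Lambda)/\Lambda$ edges.
\end{lemma}

\begin{proof}
The components found before $\cC'$ have $U(T_0)+N(T_0)=\Op(n\rho/\Lambda)$ edges in total. Let $\cV$ be the set of vertices still sleeping when $\cC'$ is completed. Given the history up to time $T$, the graph on $\cV$ is a configuration model.

Put $\theta:=\alpha/8$ and $\phi_i:=d_i(e^{\theta(d_i-2)}-1)$. Then $\phi_i\ge-\theta$, and
\[
\E\sum_i\phi_i\ind{\tau_i>t}=e^{-2t}\bigl(h(t)-h(t-\theta)\bigr).
\]
For $t=\alpha+o(\alpha)$ this is at most $-c\alpha\beta$, by Lemma~\ref{Ldet}(ii). By \eqref{late}, the sum differs from its mean by $\op(\alpha\beta)$, uniformly on $[\alpha/2,2\alpha]$. Removing the roots increases the sum by at most $m\theta=\Op(1)$. Hence w.h.p.
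\begin{equation}\label{Phi}
\Phi:=\sum_{i\in\cV}\phi_i\le-2c_1\alpha\beta,
\end{equation}
where $c_1>0$ depends only on the constants in Lemma~\ref{Ldet}. Condition on a history satisfying \eqref{Phi}, and set
\[
\lambda:=c_1\alpha\beta/\ell,\qquad L:=\lceil2\lambda^{-1}\log\Lambda\rceil\asymp n\rho(\log\Lambda)/\Lambda.
\]
Since $n\alpha^3=O(\Lambda)$, we have $L/\beta=O((\log\Lambda)/\Lambda)\to0$. So $L\theta\le c_1\alpha\beta$ for large $n$.

Explore the component of a vertex $j\in\cV$, one pairing at a time. Let $a_s$ be the number of active half-edges after $s$ pairings. Then $a_0=d_j$, and the first time $\zeta$ with $a_\zeta=0$ is the number of edges of the component.

For $s<\zeta\wedge L$, at most $s+1$ vertices of $\cV$ are awake. So the sum of $\phi_i$ over the sleeping ones is at most $\Phi+L\theta\le-c_1\alpha\beta$. The next partner is uniform among at most $\ell$ half-edges, and an active partner decreases $a_s$. Thus the conditional mean of $e^{\theta(a_{s+1}-a_s)}$ is at most $1-\lambda$. It follows that $e^{\theta a_s+\lambda s}$, stopped at $\zeta\wedge L$, is a supermartingale. Hence $\E e^{\lambda(\zeta\wedge L)}\le e^{\theta d_j}$, and
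\[
\P(\zeta\ge L)\le\frac{e^{\theta d_j}-1}{e^{\lambda L}-1}\le\frac{e^{\theta d_j}-1}{\Lambda^2-1}.
\]
Furthermore, $\sum_{j\in\cV}d_j(e^{\theta d_j}-1)\le e^{2\theta}\Phi+(e^{2\theta}-1)\ell\le\alpha\ell$. A component with at least $L$ edges has degree sum at least $2L$. So the expected number of such components in $\cV$ is at most
\[
\frac{\alpha\ell}{2L(\Lambda^2-1)}=O(1/\Lambda)\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}\textup{(i)}, \eqref{linv} and \eqref{linab}]
Take $a=0$ and $b=\sigma$ in \eqref{vC}. Since $\ell\sigma/\beta=O(n\rho/\sqrt\Lambda)$, we get $v(\cC')=\bar v+\Op(n\rho/\sqrt\Lambda)$. By Lemma~\ref{Lsecond}, w.h.p.\ $\cC'=\cC_1$. Thus \eqref{vC} gives \eqref{linv}, and \eqref{linab} with $v^*:=\bar U(\alpha_*)$. Finally, w.h.p.\ $k(\cC_1)\le N(2\alpha)=\op(n\rho)$ by \eqref{Esmall}, which gives the statement on $e(\cC_1)$.
\end{proof}

\section{The critical case}

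\begin{proof}[Proof of Theorem~\ref{T1}\textup{(ii)}]
Pass to a subsequence on which $\Lambda=O(1)$. Then $\alpha\Delta=O(1)$. With $\Sigma:=\sum_id_i^3$, Lemma~\ref{Ldet} gives $n\eps\alpha^2\asymp\Lambda\asymp\alpha^3\Sigma$. Hence
\[
\alpha=O(\Sigma^{-1/3}),\qquad\eps=O\bigl(n^{-1/3}(\E D_n^3)^{2/3}\bigr).
\]
Suppose first that $\Delta^3=o(\Sigma)$. Under this condition and the last bound on $\eps$, \cite[Theorem 2.12(ii)]{HJL} states that $\liminf\P(v(\cC_1)>Kn\Sigma^{-1/3})>0$ for every $K$, in both $G_n$ and $G_n^*$. This proves the claim.

We may therefore assume $\Sigma=O(\Delta^3)$, so that $n=O(\Delta^3)$. We use the exploration of Section~\ref{SSexp}. If $h+Y+R_1+\cE$ is positive on $[0,u]$, then the first component is not completed by time $u$, and it has at least $U(u)$ vertices. By \eqref{U}, $U(u)=\ell u(1+\op(1))$ when $u\to0$ and $nu\to\infty$. By Lemma~\ref{Lid}, $\sup_{t\le u}|\cE(t)|=\Op(\sqrt\Delta)=\op(\Delta)$ when $u=O(1/\Delta)$. Passing to a further subsequence, there are two cases.

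\emph{The case $\alpha\Delta\to0$.} Put $u:=2\max(\alpha,\Delta^{-3/2})$. Then $u\Delta\to0$ and $nu\to\infty$. W.h.p.\ $R_1=\Delta$ on $[0,u]$. On this interval $h\ge-Cu^2\Sigma=-o(\Delta)$, and $\sup|Y|=\Op(\sqrt{u\Sigma})=\op(\Delta)$ by Lemma~\ref{Lmax}. So $v(\cC_1)>\frac32\ell\rho$ w.h.p. By conditioning, this holds for $G_n$ too.

\emph{The case $\alpha\Delta\asymp1$.} Let $Y'$ be $Y$ without the term of vertex $1$. The event $\{\tau_1>2\alpha\}$ is independent of $Y'$ and has probability bounded below. On it, for $t\le2\alpha$ and some constant $\delta>0$,
\[
Y(t)+R_1(t)\ge Y'(t)+\Delta e^{-2\alpha\Delta}\ge Y'(t)+3\delta\Delta.
\]
Since $\alpha\beta=O(\Delta)$, Lemma~\ref{Ldet}(ii) gives a constant $\eta\in(0,1/2)$ with $h\ge-\delta\Delta$ on $[0,(1+2\eta)\alpha]$. For $G_n^*$ it thus suffices to prove
\begin{equation}\label{ball}
\liminf\P\Bigl(\inf_{t\le2\alpha}Y'(t)\ge-\delta\Delta\Bigr)>0.
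\end{equation}
For $t\le2\alpha$ we have $\Var Y'(t)\le2\alpha\Sigma\le C\Delta^2$. By Cantelli's inequality, $\P(Y'(t)\ge-\delta\Delta/2)\ge2c_2$ for a constant $c_2>0$. Divide $[0,2\alpha]$ into $J$ equal intervals. By Lemma~\ref{Lmax}, the probability that $Y'$ moves by more than $\delta\Delta/2$ from its initial value in a given interval is at most $C/(J\delta^2)$. Fix $J$ so that this is at most $c_2$.

For each interval, the event that $Y'\ge-\delta\Delta$ throughout it then has probability at least $c_2$. These events are all decreasing in $\tau_i$ when $d_i\ge2$, and increasing in $\tau_i$ when $d_i=1$. By Harris's inequality for independent variables, their intersection has probability at least $c_2^J$. This proves \eqref{ball}.

Finally, $\Delta=o(\sqrt n)$ in this case by \eqref{Dsmall}. Lemma~\ref{Lsimple} couples the graphs so that w.h.p.\ the largest component of $G_n$ is at least as large as that of $G_n^*$.
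\end{proof}

\section{The complexity}

We return to the assumption \eqref{S} and the notation of Section~\ref{Ssuper}. The summands $X_i$ of $W'$ satisfy
\begin{equation}\label{mom}
\sum_i\E X_i^2=O(\Lambda),\qquad\sum_i\E|X_i|^3=O(\Lambda).
\end{equation}
Indeed, $X_i$ is the centred version of $(d_i-2)(\alpha-\tau_i)_+$. This variable has modulus at most $x_i$, and is non-zero with probability at most $x_i$. This suffices when $x_i\le1$. When $x_i>1$, use $|X_i|\le d_i\tau_i+1$.

\begin{proof}[Proof of \eqref{link}]
By Lemma~\ref{Lstart}, w.h.p.\ $k(\cC_1)=N(T)-N(T_0)=N(T)+\Op(1)$. Moreover, $N(T)=\Pi(\Theta)$, where
\[
\Theta:=\int_0^T(A-1)\,dt=\int_0^Te^{-2t}(h+Y+R^0+\cE)\,dt-T.
\]
The integral of $R^0$ is $\Op(1)$ by Lemma~\ref{Lstart}. That of $\cE$ is $\op(\sqrt{n\alpha^3})=\op(\sqrt\Lambda)$ by \eqref{Esmall}.

We have $|T-\alpha|=\Op(\alpha/\sqrt\Lambda)$. Between $\alpha$ and $T$, $|h|+|Y|=\Op(\sqrt\Lambda/\alpha)$ by Lemma~\ref{Ldet}(ii) and \eqref{late}. So replacing $T$ by $\alpha$ in the integral of $e^{-2t}(h+Y)$ costs $\Op(1)$.

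Next, $\int_0^\alpha Y\,dt=W'$. The integral $\int_0^\alpha(1-e^{-2t})Y\,dt$ is the centred version of $\sum_i(d_i-2)\psi(\tau_i\wedge\alpha)$, where $\psi(u):=\int_u^\alpha(1-e^{-2t})\,dt$. Since $\psi$ is $2\alpha$-Lipschitz on $[0,\alpha]$, its variance is at most $4\alpha^2\Var W'=o(\Lambda)$. With \eqref{kint}, we conclude that
\[
\Theta=\bar k+W'+\op(\sqrt\Lambda).
\]
In particular, $\Theta-\bar k=\Op(\sqrt\Lambda)$. For fixed $K$, Doob's inequality gives
\[
\sup_{|y|\le K\sqrt\Lambda}\bigl|\Pi(\bar k+y)-\Pi(\bar k)-y\bigr|=\Op(\Lambda^{1/4}).
\]
Taking $y=\Theta-\bar k$ proves \eqref{link}, and completes the proof of Theorem~\ref{T2}.
\end{proof}

\section{The limit laws}

\begin{proof}[Proof of Theorem~\ref{T3}]
(i): By Lemma~\ref{Ldet} and \eqref{mom}, $\omega^2\asymp\bar k\asymp\Lambda$. Write $\Pi(\bar k)$ as a sum of $\lceil\bar k\rceil$ independent Poisson variables with means at most $1$. Then $\Pi(\bar k)-\bar k+W'$ is a sum of independent centred variables whose third absolute moments sum to $O(\Lambda)=o(\omega^3)$. Apply Lyapunov's theorem and \eqref{link}.

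(ii): By \eqref{linv}, $\hat v=W/\sigma+\op(1)$. The $i$th summand of $W$ is bounded by $|d_i-2|$. At least half of its variance comes from a value of modulus at least $|d_i-2|/2$. Since $\sigma\to\infty$, \eqref{L} is therefore equivalent to Lindeberg's condition for $W/\sigma$. This proves sufficiency and, by the Cram\'er--Wold device, the joint limit.

Conversely, suppose that $W/\sigma\dto N(0,1)$. By Feller's theorem, Lindeberg's condition follows if the largest variance of a summand of $W/\sigma$ tends to $0$. Suppose instead that, along a subsequence, one summand has variance at least $c$. Along a further subsequence, this summand and the sum of the others converge to independent variables $V$ and $V'$, with $V+V'$ standard normal. The variable $V$ takes at most two values, so Cram\'er's decomposition theorem forces it to be constant. Then $\Var V'=1$, whereas Fatou's lemma gives $\Var V'\le1-c$. This is a contradiction.

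(iii): Put $s:=\alpha\sigma$. If $s\gg\log\Lambda$, then
\[
\alpha^2\sum_{d_i>\delta\sigma}d_i^2q_i=\sum_{x_i>\delta s}x_i^2e^{-x_i}\le\Lambda\sup_{x>\delta s}xe^{-x}\to0,
\]
so \eqref{L} holds. If $\rho\Delta=O(1)$, then $s^2\asymp\Lambda$. In general $s^2\ge cn\alpha^3$. If $\E D_n^3=O(1)$, this is at least $c\Lambda$. If $n\rho^3\gg\log^2n$, it gives $s\gg\log\Lambda$, because $\Lambda\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TP}]
Let $n$ be even, $H:=\lfloor n^{1/10}\rfloor$ and $t_0:=n^{-1/3}$. Give $H$ vertices an odd degree $d=n^{1/3}\log H+O(1)$, and give the others degree $1$ or $3$. Then
\[
h(t)=n_1(1-e^t)+3n_3(1-e^{-t})+Hd\bigl(1-e^{-(d-2)t}\bigr).
\]
We have $h(t_0)<0$ if $n_3=0$, and $h(t_0)>0$ if $n_1=0$. Changing one degree from $1$ to $3$ increases $h(t_0)$ by $O(t_0)$. So we may choose $n_3$ such that $0\le h(t_0)=O(t_0)$. Expanding the first two terms gives
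\[
3n_3-n_1\sim-Hd/t_0=o(n).
\]
Thus $n_3/n\to1/4$ and $\ell\eps\sim Hd^2=o(n)$. Hence (A1)--(A4) hold and $D_n^2$ is uniformly integrable. Also $\sum_id_i^3\sim Hd^3$, so $n\eps^3/(\E D_n^3)^2\asymp H\to\infty$, which is \eqref{old}.

Uniformly on $[t_0,2t_0]$,
\[
h'(t)=3n_3-n_1+O(nt_0)+O(d^2)\sim-Hd/t_0.
\]
Therefore $0\le\alpha-t_0=O(t_0^2/(Hd))$, and $He^{-\alpha d}\to1$. The number of vertices of degree $d$ with $\tau_i>\alpha$ is binomial, and converges in distribution to $P$. The vertices of degree $1$ and $3$ contribute $O(n\alpha)=o(d^2)$ to $\sigma^2$. Hence $\sigma\sim d$ and $W/\sigma\dto1-P$. Apply \eqref{linv}. The last assertion follows from the convergence of types theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
(i): Uniform integrability gives $\E D(D-2)=0$, and so $S:=\sum_id_i(d_i-2)^2\sim\kappa\ell$ with $\kappa>0$. Expand the summands in \eqref{ids} and in the variance formulas in powers of $\alpha$. After division by the leading power of $\alpha$, each is at most $Cd_i^3$, so uniform integrability justifies taking limits term by term. We get
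\[
\ell\eps\sim\beta\sim\frac{S\alpha}2,\qquad\sigma^2\sim S\alpha,\qquad
\Var W'\sim\frac{S\alpha^3}3,\qquad\Cov(W,W')\sim\frac{S\alpha^2}2.
\]
In the same way, $h(u\alpha)=h(u\alpha)-uh(\alpha)\sim S\alpha^2u(1-u)/2$ for $0<u<1$. So \eqref{kint} gives $\bar k\sim S\alpha^3/12$. In particular $\alpha\sim2\eps/\kappa$, so \eqref{S} holds, and \eqref{L} follows from Theorem~\ref{T3}(iii). Substitution gives the stated formulas.

(ii): The tail bound gives $\Delta=O(n^{1/\gamma})$ and $\sum_id_i^3=O(n^{3/\gamma})$. By Lemma~\ref{Ldet}(i), $n\eps\le C\alpha n^{3/\gamma}$, so $\alpha n^{1/\gamma}\to\infty$. If $f(0)=0$ and $|f'(x)|\le C(x\wedge x^2)$, dominated convergence gives
\[
\frac1{n\alpha^\gamma}\sum_if(x_i)=\int_0^\infty f'(x)\frac{\P(D_n>x/\alpha)}{\alpha^\gamma}\,dx\to c_0\gamma\int_0^\infty f(x)x^{-\gamma-1}\,dx.
\]
Put $B:=c_0\gamma\Gamma(1-\gamma)n\alpha^\gamma$, which tends to infinity. Using \eqref{ids}, $h(\alpha)=0$ and (A2), each quantity in the first column below equals $\sum_if(x_i)+O(n\alpha^3)$, and $n\alpha^3=o(B)$. Evaluating the Gamma integrals gives the last column.
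\[
\begin{array}{c|c|c}
\text{quantity}&f(x)&\lim(\text{quantity}/B)\\\hline
\alpha^2\ell\eps&x(x-1+e^{-x})&1\\
\alpha^2\beta&x(1-(1+x)e^{-x})&\gamma-2\\
\alpha^2\sigma^2&x^2(e^{-x}-e^{-2x})&(\gamma-1)(2^{\gamma-2}-1)\\
\bar k&(1+x/2)e^{-x}-1+x/2&(\gamma-2)/(2\gamma)\\
\Var W'&1-2xe^{-x}-e^{-2x}&2^\gamma/\gamma-2
\end{array}
\]
The first row gives \eqref{S}. Since $\alpha^2\sigma^2\asymp\bar k\asymp\Lambda$, Theorem~\ref{T3}(iii) gives \eqref{L}. The stated formulas follow by taking ratios.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} F. Ball and P. Neal, The asymptotic variance of the giant component of configuration model random graphs. \emph{Ann. Appl. Probab.} \textbf{27} (2017), 1057--1092.

\bibitem{BaR} A. D. Barbour and A. R\"ollin, Central limit theorems in the configuration model. \emph{Ann. Appl. Probab.} \textbf{29} (2019), 1046--1069.

\bibitem{BoR} B. Bollob\'as and O. Riordan, Asymptotic normality of the size of the giant component via a random walk. \emph{J. Combin. Theory Ser. B} \textbf{102} (2012), 53--61.

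\bibitem{Cla} D. Clancy, Jr., Fluctuations of the giant of Poisson random graphs. arXiv:2501.01354.

\bibitem{CLL} J. Corujo, S. Lemaire and V. Limic, A novel approach to the giant component fluctuations. arXiv:2412.06995.

\bibitem{HM} H. Hatami and M. Molloy, The scaling window for a random graph with a given degree sequence. \emph{Random Structures Algorithms} \textbf{41} (2012), 99--123.

\bibitem{HJL} R. van der Hofstad, S. Janson and M. Luczak, Component structure of the configuration model: barely supercritical case. \emph{Random Structures Algorithms} \textbf{55} (2019), 3--55. Numbering refers to the version of November 2016, arXiv:1611.05728v1.

\bibitem{Jsimple} S. Janson, The probability that a random multigraph is simple. \emph{Combin. Probab. Comput.} \textbf{18} (2009), 205--225.

\bibitem{Jnormal} S. Janson, Asymptotic normality in random graphs with given vertex degrees. \emph{Random Structures Algorithms} \textbf{56} (2020), 1070--1116.

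\bibitem{Jswitch} S. Janson, Random graphs with given vertex degrees and switchings. \emph{Random Structures Algorithms} \textbf{57} (2020), 3--31. Numbering refers to arXiv:1901.09744.

\bibitem{JL} S. Janson and M. J. Luczak, A new approach to the giant component problem. \emph{Random Structures Algorithms} \textbf{34} (2009), 197--216.

\bibitem{MR} M. Molloy and B. Reed, A critical point for random graphs with a given degree sequence. \emph{Random Structures Algorithms} \textbf{6} (1995), 161--180.

\bibitem{PW} B. Pittel and N. C. Wormald, Counting connected graphs inside-out. \emph{J. Combin. Theory Ser. B} \textbf{93} (2005), 127--172.

\bibitem{Rio} O. Riordan, The phase transition in the configuration model. \emph{Combin. Probab. Comput.} \textbf{21} (2012), 265--299.

\end{thebibliography}

\end{document}
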